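\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf A short proof of boundedness and exponential convergence in a tumor angiogenesis model with chemotaxis--haptotaxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the angiogenesis model
$$
\left\{\begin{array}{l}
p_t=\Delta p-\nabla\cdot\Big(p\Big(\dfrac{\alpha}{1+c}\nabla c+\rho\nabla w\Big)\Big)+\lambda p(1-p),\\[2mm]
c_t=\Delta c-c-\mu pc,\\
w_t=\gamma p(1-w)
\end{array}\right.
$$
with positive parameters and no-flux boundary conditions in a bounded smooth domain of dimension $N=1,2$. Pang and Wang proved that its classical solutions are bounded, that they tend to $(1,0,1)$ if $w_0>1-1/\rho$, and that this convergence is exponential if $N=1$. We give a short proof of these results, in which one linear maximum principle yields the upper bound for $p$, a positive lower bound, and the rate. The proof needs no condition on the size of $w_0$ and gives uniform exponential convergence in both dimensions.
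\end{abstract}

\noindent{\bf\em Key words:}~Angiogenesis, chemotaxis, haptotaxis, maximum principle, exponential convergence

\noindent{\bf\em 2020 Mathematics Subject Classification}:~35A01, 35B40, 35B50, 35Q92, 92C17

\section{Introduction}

A solid tumor remains small as long as its nutrients reach it only by diffusion. To grow further, it induces nearby vessels to sprout capillaries toward it, a process called angiogenesis. In the description of Anderson and Chaplain \cite{AC}, the endothelial cells that form these capillaries follow two cues. One is a diffusing angiogenic factor (chemotaxis), and the other is fibronectin, which is bound to the tissue (haptotaxis).

Let $p$, $c$ and $w$ denote the densities of the cells, the angiogenic factor and the fibronectin. We study the version of the model analyzed in \cite{MT,PW}:
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
p_t=\Delta p-\nabla\cdot\Big(p\Big(\dfrac{\alpha}{1+c}\nabla c+\rho\nabla w\Big)\Big)+\lambda p(1-p),&x\in\Omega,\ t>0,\\[2mm]
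c_t=\Delta c-c-\mu pc,&x\in\Omega,\ t>0,\\
w_t=\gamma p(1-w),&x\in\Omega,\ t>0,\\[1mm]
\partial_\nu p-p\Big(\dfrac{\alpha}{1+c}\partial_\nu c+\rho\,\partial_\nu w\Big)=\partial_\nu c=0,&x\in\partial\Omega,\ t>0,\\[2mm]
(p,c,w)(x,0)=(p_0,c_0,w_0)(x),&x\in\Omega.
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\mathbb R^N$ is a bounded smooth domain, $N\in\{1,2\}$, and $\alpha,\rho,\lambda,\mu,\gamma>0$. Our hypothesis on the data is that, for some $\beta\in(0,1)$,
\begin{equation}\label{data}
\left\{\begin{array}{l}
p_0,c_0,w_0\in C^{2+\beta}(\overline\Omega),\qquad p_0,c_0,w_0\ge0,\qquad p_0\not\equiv0,\\[1mm]
\partial_\nu p_0-p_0\Big(\dfrac{\alpha}{1+c_0}\partial_\nu c_0+\rho\,\partial_\nu w_0\Big)=\partial_\nu c_0=0\quad\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}

Each of the two mechanisms has been studied separately. For chemotaxis with signal consumption we refer to \cite{LW,TW1}. If $\alpha=0$ and $w_0>1$, then $(p,w-1)$ solves a haptotaxis system whose stabilization is treated in \cite{LM,XW}. For the long-time behavior of cancer invasion models that combine both mechanisms, see \cite{HPW,TW2}.

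For \eqref{sys} itself, Morales-Rodrigo and Tello \cite{MT} proved global existence in two dimensions, and convergence when $w_0>1$ or $w_0$ is uniformly close to $1$. Pang and Wang \cite{PW} obtained a time-independent bound for all data. This is the first result that we reprove.

\begin{theorem}\label{thm1}
Assume \eqref{data}. Then \eqref{sys} has a unique global classical solution. Its components are nonnegative and belong to $C(\overline\Omega\times[0,\infty))\cap C^{2,1}(\overline\Omega\times(0,\infty))$, and $\sup_{t>0}\|p(\cdot,t)\|_{L^\infty(\Omega)}<\infty$.
\end{theorem}

Under the extra hypothesis $w_0>1-1/\rho$, Theorem 1.2 of \cite{PW} states that $(p,c,w)\to(1,0,1)$ in $L^r\times W^{1,2}\times L^r$ for $2\le r<\infty$. For $N=1$ it also gives exponential convergence in $L^\infty\times W^{1,2}\times W^{1,2}$, with any rates below $\min\{\lambda_1,1,\gamma,\lambda\}$, $1$ and $\gamma$ respectively. Here $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$. Our second theorem contains all of these assertions. It holds for $N=1$ and $N=2$, without the extra hypothesis.

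\begin{theorem}\label{thm2}
Assume \eqref{data} and let $0<\theta<\min\{1+\mu,\gamma,\lambda\}$. Then there is $C>0$ such that, for all $t>0$,
\begin{gather}
\|p(\cdot,t)-1\|_{L^\infty(\Omega)}\le Ce^{-\theta t},\label{ratep}\\
\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}\le Ce^{-(1+\mu)t},\label{ratec}\\
\|w(\cdot,t)-1\|_{L^\infty(\Omega)}\le Ce^{-\gamma t},\qquad
\|\nabla w(\cdot,t)\|_{L^2(\Omega)}\le C(1+t)e^{-\gamma t}.\label{ratew}
\end{gather}
\end{theorem}

The difficulty in \eqref{sys} is that $w$ does not diffuse, so $\nabla w$ is hard to control. In \cite{MT,PW}, convergence rests on an entropy functional containing $\int_\Omega|\nabla w|^2$, and the restrictions on $w_0$ serve to give its dissipation a sign. The rates in \cite{PW} then require one-dimensional $H^1$ estimates and a semigroup argument.

We prove uniform convergence without a time-independent bound for $\nabla w$. Put $\phi=\alpha\ln(1+c)+\rho(w-1)$ and $q=pe^{-\phi}$. Thanks to the logistic term, both $q-1$ and $1/q-1$ are subsolutions of one \emph{linear} diffusion equation with damping rate $\lambda$, whose source is controlled by $\phi$ and $\phi_t$. Moreover, $\phi_t$ is small in $L^4$ for large times, because $c$ decays and $w$ is monotone in $t$. A maximum principle for $L^4$ sources (Lemma \ref{max}) therefore bounds first $q$, then $1/q$, and finally $e^{\theta t}|q-1|$.

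The tools are not new. Up to a constant factor, $q$ is the variable used in \cite{MT,PW}; see \cite{FT} for an earlier substitution of this type. Lemma \ref{max} is a weighted form of a classical estimate \cite[Ch.~III, \S7]{LSU}. We prove it by the truncation method of De Giorgi and Stampacchia \cite{St}, which \cite{MT,PW} also use for the upper bound. The gain of integrability in Lemma \ref{upper} is a two-step version of the induction in \cite{PW}. Passing to the reciprocal of a positive solution is a device of Moser \cite{Mo}, and deriving the decay of a non-diffusing component from a pointwise lower bound is familiar from \cite{Chen,HPW,TW2}. What we add is the combination described in the previous paragraph. From \cite{MT,PW} we import only local solvability.

\section{Proof of Theorem 1.1}

We begin with the results that we quote. The first is the local theory of \cite{MT}, in the form recorded in \cite[Section 2]{PW}.

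\begin{lemma}[\cite{MT}]\label{local}
Assume \eqref{data}. There is $T\in(0,\infty]$ such that \eqref{sys} has a unique classical solution with components in $C(\overline\Omega\times[0,T))\cap C^{2,1}(\overline\Omega\times(0,T))$, and if $T<\infty$, then $\limsup_{t\nearrow T}\|p(\cdot,t)\|_{W^{1,r}(\Omega)}=\infty$ for every $r>N+2$.
\end{lemma}

Call $u$ \emph{admissible} on $[t_0,t_1]$ if $u\in C(\overline\Omega\times[t_0,t_1])\cap C^{2,1}(\overline\Omega\times(t_0,t_1])$ and $\partial_\nu u=0$ on $\partial\Omega\times(t_0,t_1]$. The second result is the $L^r$ estimate for the heat equation \cite[Theorem 2.1]{DHP}, together with the embedding \cite[Ch.~II, Lemma 3.3]{LSU}. As usual, the norm of $W^{2,1}_r$ is the sum of the $L^r$ norms of $u$, $\nabla u$, $D^2u$ and $u_t$.

\begin{lemma}[\cite{DHP,LSU}]\label{heat}
Let $r\in\{2,4,8\}$, $0<t_1-t_0\le S$ and $D=\Omega\times(t_0,t_1)$. If $u$ is admissible on $[t_0,t_1]$, $u(t_0)\in C^2(\overline\Omega)$ and $\partial_\nu u(t_0)=0$, then
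$$
\|u\|_{W^{2,1}_r(D)}\le C(\Omega,S)\big(\|u(t_0)\|_{C^2(\overline\Omega)}+\|u_t-\Delta u\|_{L^r(D)}\big).
$$
For $r=8$, the right-hand side also bounds $\|\nabla u\|_{L^\infty(D)}$.
\end{lemma}

Write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. We use two Gagliardo--Nirenberg inequalities \cite{Ni}, of which the first needs $N\le2$:
\begin{align}
\|v\|_4^2&\le C\|v\|_2\big(\|v\|_2+\|\nabla v\|_2\big),\label{gn1}\\
\|\nabla v\|_{16}^2&\le C\|v\|_\infty\|v\|_{W^{2,8}(\Omega)}.\label{gn2}
\end{align}

Fix the solution given by Lemma \ref{local}. Constants $C$ may depend on this solution, but not on the times at which an estimate is evaluated. For $0<t<T$ set
$$
Q_t=\Omega\times((t-1)_+,t),\qquad m(t)=\int_0^t\min_{\overline\Omega}p(\cdot,\tau)\,d\tau,
$$
and let $[f]_r=\sup_{0<t<T}\|f\|_{L^r(Q_t)}$.

Testing the first equation by $-{\bf 1}_{\{p<0\}}$ gives $\frac d{dt}\int_\Omega p_-\le\lambda\|1-p\|_\infty\int_\Omega p_-$, so $p\ge0$. Comparison in the second equation and integration of the third give
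\begin{equation}\label{cw}
0\le c\le\|c_0\|_\infty e^{-t-\mu m(t)},\qquad w-1=(w_0-1)e^{-\gamma\int_0^tp\,d\tau}.
\end{equation}
In particular, $w(x,\cdot)$ is monotone and stays between $w_0(x)$ and $1$. Define
$$
\phi=\alpha\ln(1+c)+\rho(w-1),\qquad a=e^\phi,\qquad q=\frac pa,\qquad Lu=\frac1a\nabla\cdot(a\nabla u).
$$
By \eqref{cw}, $C^{-1}\le a\le C$. Since $\nabla p-p\nabla\phi=a\nabla q$, the problem for $p$ becomes
\begin{equation}\label{q}
q_t=Lq+q(\lambda-\lambda aq-\phi_t),\qquad\partial_\nu q=0.
\end{equation}
As $p_0\not\equiv0$, the strong maximum principle and Hopf's lemma show that $q>0$ on $\overline\Omega\times(0,T)$. Finally, the identity $\frac d{dt}\int_\Omega p=\lambda\int_\Omega p-\lambda\int_\Omega p^2$ and the Cauchy--Schwarz inequality give $\int_\Omega p\le\max\{\int_\Omega p_0,|\Omega|\}$. Integrating the same identity in time, we obtain
\begin{equation}\label{p2}
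[p]_2<\infty.
\end{equation}

\begin{lemma}\label{signal}
Let $r\in\{2,4,8\}$ and $[p]_r<\infty$. If $\|c(t)\|_\infty\le Ce^{-\kappa t}$ for some $\kappa>0$, then $\|c_t\|_{L^r(Q_t)}\le Ce^{-\kappa t}$, and for $r=8$ also $\|\nabla c(t)\|_\infty\le Ce^{-\kappa t}$. In particular, $[p]_r<\infty$ implies $[\phi_t]_r<\infty$.
\end{lemma}

\begin{proof}
For $t\le2$, apply Lemma \ref{heat} to $c$ on $[0,t]$. For $t>2$, apply it on $[t-2,t]$ to $u(\tau)=(\tau-t+2)c(\tau)$. This function vanishes initially and satisfies $|u_\tau-\Delta u|\le Ce^{-\kappa t}(1+p)$, while $|c_\tau|\le|u_\tau|+c$ and $|\nabla c|\le|\nabla u|$ in $Q_t$. The last assertion follows because $\kappa=1$ is always allowed by \eqref{cw}, and $|\phi_t|\le\alpha|c_t|+Cp$.
\end{proof}

The next two lemmas are linear. They use only that $C^{-1}\le a\le C$ and $[\phi_t]_2<\infty$, which we now know.

\begin{lemma}\label{energy}
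Let $K\ge0$, $0\le t_0<t_1<T$, $t_1-t_0\le2$ and $D=\Omega\times(t_0,t_1)$. If $u$ is admissible on $[t_0,t_1]$ and $u_t\le Lu+K(1+|\phi_t|)u+h$ in $D$, then
$$
\|u_+\|_{L^4(D)}^2+\|\nabla u_+\|_{L^2(D)}^2\le C(K)\big(\|u_+(t_0)\|_2^2+\|hu_+\|_{L^1(D)}\big).
$$
\end{lemma}

\begin{proof}
Put $v=u_+$ and test by $2av$ to get
$$
\frac d{dt}\int_\Omega av^2+2\int_\Omega a|\nabla v|^2\le(2K+1)\int_\Omega a(1+|\phi_t|)v^2+2\int_\Omega a|h|v.
$$
By \eqref{gn1} and Young's inequality, the first term on the right is at most
$$
C(1+\|\phi_t\|_2)\|v\|_4^2\le\int_\Omega a|\nabla v|^2+C(1+\|\phi_t\|_2^2)\int_\Omega av^2.
$$
Since $\int_{t_0}^{t_1}\|\phi_t\|_2^2\le2[\phi_t]_2^2$, Gronwall's lemma gives the asserted bound for $\sup_{[t_0,t_1]}\|v\|_2^2+\|\nabla v\|_{L^2(D)}^2$. Squaring \eqref{gn1} and integrating in time then gives it for $\|v\|_{L^4(D)}^2$.
\end{proof}

\begin{lemma}\label{max}
For each $\sigma>0$ there is $C_\sigma>0$ with the following property. Let $u$ be admissible on $[t_0,t_1]\subset[0,T)$ and satisfy
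$$
u_t\le Lu-\sigma u+h\quad\hbox{in }\Omega\times(t_0,t_1),
$$
where $\|h\|_{L^4(\Omega\times I)}\le H$ for every interval $I\subset(t_0,t_1)$ of length at most $1$. Then $u\le\|u_+(t_0)\|_\infty+C_\sigma H$ on $\overline\Omega\times[t_0,t_1]$.
\end{lemma}

\begin{proof}
We may assume $H>0$. Write $M(t)=\|u_+(t)\|_\infty$. Consider first the case $\sigma=0$, $t_1-t_0\le1$. For $k\ge0$, let $A(k)^4$ be the measure of the set $\{u>M(t_0)+k\}$ in $D=\Omega\times(t_0,t_1)$. By Lemma \ref{energy} with $K=0$ and H\"older's inequality, $v=(u-M(t_0)-k)_+$ satisfies $\|v\|_{L^4(D)}^2\le C_1H\|v\|_{L^4(D)}A(k)^2$. Hence
$$
(l-k)A(l)\le\|v\|_{L^4(D)}\le C_1HA(k)^2\qquad\hbox{for }l>k\ge0.
$$
Take $B=|\Omega|^{1/4}$, $C_2=4C_1B$ and $k_j=C_2H(1-2^{-j})$. Then $A(k_j)\le2^{-j}B$ for all $j\ge0$ by induction, and so $u\le M(t_0)+C_2H$.

In the general case, let $[s,t]\subset[t_0,t_1]$ have length at most $1$. The first case, applied to $e^{\sigma(\tau-t)}u(\tau)$ for $\tau\in[s,t]$, gives
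$$
M(t)\le e^{-\sigma(t-s)}M(s)+C_2H.
$$
Going back from $t$ to $t_0$ in unit steps, the last of which may be shorter, we obtain the claim with $C_\sigma=C_2/(1-e^{-\sigma})$.
\end{proof}

Our first application of Lemma \ref{max} is the upper bound.

\begin{lemma}\label{upper}
The functions $p$, $q$ and $\nabla c$ are bounded on $\Omega\times(0,T)$, and $[\phi_t]_8+[\nabla q]_2<\infty$.
\end{lemma}

\begin{proof}
By \eqref{q} and $L(q^2)\ge2qLq$, both $u=q$ and $u=q^2$ satisfy
$$
u_t\le Lu+2(\lambda+|\phi_t|)u.
$$
Suppose that $[u]_2<\infty$. For $t>2$ choose $t_0\in[t-2,t-1]$ with $\|u(t_0)\|_2\le[u]_2$, and for $t\le2$ choose $t_0=0$. Lemma \ref{energy} on $[t_0,t]$ then shows that $[u]_4+[\nabla u]_2<\infty$. By \eqref{p2} this applies to $u=q$, and consequently also to $u=q^2$. Thus $[\nabla q]_2+[q]_8<\infty$.

By Lemma \ref{signal}, $\nabla c$ is bounded and $[\phi_t]_8<\infty$. Therefore $h=(1+\lambda+|\phi_t|)q$ has $[h]_4<\infty$. Since $q_t\le Lq-q+h$, Lemma \ref{max} bounds $q$, and hence $p=aq$.
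\end{proof}

The following estimate is needed only to continue the solution and to prove the second half of \eqref{ratew}.

\begin{lemma}\label{gradw}
For $0\le s<t<T$ we have, almost everywhere in $\Omega$,
$$
|\nabla w(t)|\le Ce^{-\gamma\int_s^tp\,d\tau}\Big(|\nabla w(s)|+\int_s^t(1+|\nabla q|)\,d\tau\Big).
$$
\end{lemma}

\begin{proof}
Let $z=pe^{-\rho w}=e^{-\rho}(1+c)^\alpha q$ and $Z=\int_s^tz\,d\tau$. By Lemma \ref{upper}, $|\nabla z|\le C(1+|\nabla q|)$ and $Z(t)\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Since $w_t=\gamma e^{\rho w}(1-w)Z_t$, we have $w=W(w(s),Z)$, where $W(\xi,\zeta)$ is the smooth flow defined for $\zeta\ge0$ by
$$
W_\zeta=\gamma e^{\rho W}(1-W),\qquad W(\xi,0)=\xi.
$$
Evaluated at $(w(s),Z)$, the derivative $W_\xi$ solves $\partial_tW_\xi=(\rho w_t-\gamma p)W_\xi$ and equals $1$ at $t=s$. Together with \eqref{cw}, this gives
$$
W_\xi=e^{\rho(w-w(s))}e^{-\gamma\int_s^tp\,d\tau},\qquad
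W_\zeta=\gamma e^{\rho w}(1-w(s))e^{-\gamma\int_s^tp\,d\tau}.
$$
The claim follows from $\nabla w=W_\xi\nabla w(s)+W_\zeta\nabla Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
It remains to show that $T=\infty$. Suppose that $T<\infty$, allow constants to depend on $T$, and put
$$
s=T/2,\qquad Y(t)=\int_s^t\|\nabla q\|_{16}^{16}\,d\tau\quad(s\le t<T).
$$
Lemmas \ref{upper} and \ref{gradw} and H\"older's inequality give $\|\nabla\phi(t)\|_{16}^{16}\le C(1+Y(t))$. By \eqref{q} and Lemma \ref{upper},
$$
q_t-\Delta q=\nabla\phi\cdot\nabla q+f\qquad\hbox{with }f\in L^8(\Omega\times(s,T)).
$$
Using \eqref{gn2}, Lemma \ref{heat} and Young's inequality in turn, we find
\begin{align*}
Y(t)\le C\|q\|_{W^{2,1}_8(\Omega\times(s,t))}^8
&\le C+C\int_s^t\!\int_\Omega|\nabla\phi|^8|\nabla q|^8\\
&\le C+\frac12Y(t)+C\int_s^tY\,d\tau.
\end{align*}
By Gronwall's lemma $Y$ is bounded, so $q_t-\Delta q\in L^8(\Omega\times(s,T))$. Now Lemma \ref{heat} bounds $\nabla q$ on $\Omega\times(s,T)$, and Lemma \ref{gradw} bounds $\nabla w$ there. Hence $\nabla p=a\nabla q+p\nabla\phi$ is bounded as well, contrary to Lemma \ref{local}.
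\end{proof}

\section{Proof of Theorem 1.2}

All results of Section 2 now hold with $T=\infty$. For $t>0$ we have $L(1/q)=-q^{-2}Lq+2q^{-3}|\nabla q|^2$, so \eqref{q} yields the linear inequality
\begin{equation}\label{recip}
\Big(\frac1q\Big)_t\le L\Big(\frac1q\Big)-\frac\lambda q+\lambda a+\frac{\phi_t}q.
\end{equation}

\subsection{A positive lower bound for $p$}

\begin{lemma}\label{lower}
There is $\delta>0$ such that $p\ge\delta$ on $\overline\Omega\times[1,\infty)$.
\end{lemma}

\begin{proof}
Since $w_t$ is bounded and $w(x,\cdot)$ moves monotonically from $w_0(x)$ toward $1$,
$$
\int_0^\infty\!\int_\Omega|w_t|^4\le C\int_0^\infty\!\int_\Omega|w_t|\le C\|w_0-1\|_1.
$$
Also $\|c_t\|_{L^4(Q_t)}\le Ce^{-t}$ by Lemma \ref{signal}. Thus $\phi_t\in L^4(\Omega\times(0,\infty))$. With $C_\lambda$ from Lemma \ref{max}, fix $t_0\ge1$ such that
$$
C_\lambda\|\phi_t\|_{L^4(\Omega\times(t_0,\infty))}\le\tfrac12.
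$$
For $t>t_0$, let $U(t)<\infty$ be the maximum of $1/q$ on $\overline\Omega\times[t_0,t]$. Lemma \ref{max}, applied to \eqref{recip} with $h=\lambda a+\phi_t/q$, gives
$$
U(t)\le\|1/q(t_0)\|_\infty+C_\lambda\lambda[a]_4+\tfrac12U(t).
$$
So $U$ is bounded. The claim follows because $q$ is positive and continuous on $\overline\Omega\times[1,t_0]$, and $a\ge C^{-1}$.
\end{proof}

\subsection{$L^\infty$-convergence with exponential rate}

\begin{lemma}\label{rate}
Suppose that $m(t)\ge\delta t-C$ for some $\delta>0$ and all $t>0$. If $0<\theta<\min\{1+\mu\delta,\gamma\delta,\lambda\}$, then $\|p(t)-1\|_\infty\le Ce^{-\theta t}$ for all $t>0$.
\end{lemma}

\begin{proof}
By \eqref{cw}, Lemma \ref{signal} and the boundedness of $p$,
\begin{equation}\label{decay}
\begin{aligned}
\|c(t)\|_{W^{1,\infty}(\Omega)}+\|c_t\|_{L^4(Q_t)}&\le Ce^{-(1+\mu\delta)t},\\
\|w(t)-1\|_\infty+\|w_t(t)\|_\infty&\le Ce^{-\gamma\delta t}.
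\end{aligned}
\end{equation}
Hence $\|a(t)-1\|_\infty\le Ce^{-\theta t}$, and $g=|a-1|+|\phi_t|$ satisfies $[e^{\theta t}g]_4<\infty$. From \eqref{q} and \eqref{recip} we have
\begin{align*}
(\partial_t-L+\lambda)(q-1)&=-\lambda(q-1)^2+\lambda(1-a)q^2-q\phi_t,\\
(\partial_t-L+\lambda)(1/q-1)&\le\lambda(a-1)+\phi_t/q.
\end{align*}
By Lemmas \ref{upper} and \ref{lower}, both right-hand sides are at most $Cg$ for $t\ge1$. Apply Lemma \ref{max} to $e^{\theta t}(q-1)$ and to $e^{\theta t}(1/q-1)$, with $t_0=1$, $\sigma=\lambda-\theta$ and $h=Ce^{\theta t}g$. For $t\ge1$ this gives
$$
q-1\le Ce^{-\theta t},\qquad 1-q=q\,(1/q-1)\le Ce^{-\theta t}.
$$
Since $p-1=a(q-1)+(a-1)$, and $p$ is bounded for $t\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lower}, the hypothesis of Lemma \ref{rate} holds for some $\delta>0$. Therefore $\|p(t)-1\|_\infty$ is integrable over $(0,\infty)$, and so $m(t)\ge t-C$. We may thus use Lemma \ref{rate} and \eqref{decay} again with $\delta=1$. This proves \eqref{ratep}, \eqref{ratec} and the first half of \eqref{ratew}. Finally, Lemma \ref{gradw} with $s=0$ and the bound $[\nabla q]_2<\infty$ give
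$$
\|\nabla w(t)\|_2\le Ce^{-\gamma m(t)}\Big(1+t+\int_0^t\|\nabla q\|_2\,d\tau\Big)\le C(1+t)e^{-\gamma t},
$$
which is the second half of \eqref{ratew}.
\end{proof}

\begin{remark}
No Poincar\'e inequality was used. The decay of $q-1$ comes from the damping term produced by the logistic law, which is why $\lambda_1$ does not appear in \eqref{ratep}.
\end{remark}

\end{document}
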